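\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\sm}{\setminus}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title{The maximum proportion of frozen $(\Delta+1)$-colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a connected non-complete graph on $n$ vertices with maximum degree $\Delta\geq 3$. A proper $(\Delta+1)$-colouring of $G$ is \emph{frozen} if no single vertex can be recoloured. Such colourings only exist when $\ell=n/(\Delta+1)$ is an integer. Bonamy, Bousquet and Perarnau proved that the proportion of $(\Delta+1)$-colourings that are frozen is at most $(6/7)^{\ell}$, and suggested that the dependence on $\Delta$ could be improved.

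We determine the maximum of this proportion for every $\Delta$ and $\ell$. It equals
\[
\frac{\Delta(\Delta+1)}{(2\Delta^2)^{\ell}+\Delta(1-\Delta)^{\ell}}\;,
\]
and the only extremal graph is the ring of $\ell$ copies of $K_{\Delta+1}$ minus an edge. More precisely, among the connected graphs with these parameters that have a frozen colouring, this ring has both the most frozen colourings and the fewest proper colourings.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and $[k]=\{1,\dots,k\}$. A \emph{$k$-colouring} of a graph $G$ is a map $\alpha:V(G)\to[k]$ that gives different colours to adjacent vertices. The \emph{$k$-recolouring graph} of $G$ has these colourings as its vertices, two of them being joined when they disagree on one vertex only. We are interested in the case $k=\Delta+1$, where $\Delta$ is the maximum degree of $G$. A $(\Delta+1)$-colouring is \emph{frozen} if it is isolated in the recolouring graph, that is, if each closed neighbourhood contains all the colours. We write $\Omega(G)$ for the set of $(\Delta+1)$-colourings of $G$ and $\Omega^*(G)$ for the set of frozen ones.

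\paragraph*{Glauber dynamics.}

Glauber dynamics is the Markov chain that repeatedly picks a random vertex and a random colour, and assigns the colour to the vertex if the result is proper. With at least $\Delta+2$ colours it converges to the uniform distribution. With $\Delta+1$ colours this may fail, since frozen colourings are fixed points. Feghali, Johnson and Paulusma~\cite{FJP} proved that if $G$ is connected and $\Delta\geq3$, then all the non-frozen colourings lie in one component of the recolouring graph. For fixed $\Delta$ this component has linear diameter, by a result of Bousquet, Feuilloley, Heinrich and Rabie~\cite{BFHR}. Started in this component, the chain converges to a distribution whose total variation distance from the uniform one is $|\Omega^*(G)|/|\Omega(G)|$.

Bonamy, Bousquet and Perarnau~\cite[Theorem~1]{BBP} showed that this ratio is at most
\begin{equation}\label{eq:BBP}
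(6/7)^{\frac{n}{\Delta+1}}
\end{equation}
for connected graphs on $n$ vertices with $3\leq\Delta\leq n-2$. To our knowledge, this is the best upper bound in the literature. They also constructed graphs for which the ratio is at least $\exp(-3n\log(\Delta)/\Delta)$, and they expected that~\eqref{eq:BBP} does not have the right dependence on $\Delta$. Their graph $J(\ell)$ consists of $\ell$ disjoint copies of $K_{\Delta+1}$ minus an edge, the missing edges being $a_1b_1,\dots,a_\ell b_\ell$, together with the edges $b_ia_{i+1}$ (indices modulo $\ell$). We call these last $\ell$ edges the \emph{links} of $J(\ell)$.

\paragraph*{Results}

A graph with a frozen colouring has order divisible by $\Delta+1$, so we only consider such orders. Our main result is that $J(\ell)$ is the unique extremal graph, for all values of the parameters.

\begin{theorem}\label{thm:main}
Let $\Delta\geq3$ and $\ell\geq2$, and let $G$ be a connected graph on $n=\ell(\Delta+1)$ vertices with maximum degree $\Delta$. If $\alpha$ is a uniformly random element of $\Omega(G)$, then
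\[
\Pr(\alpha\text{ is frozen})\leq\frac{\Delta(\Delta+1)}{(2\Delta^2)^{\ell}+\Delta(1-\Delta)^{\ell}}\;,
\]
with equality if and only if $G$ is isomorphic to $J(\ell)$.
\end{theorem}

The bound is smaller than $(2\Delta^2)^{1-\ell}$, so the base $6/7$ in~\eqref{eq:BBP} is replaced by $1/(2\Delta^2)$. Since $(2\Delta^2)^{\ell-1}\geq(\Delta+1)^{2\ell-2}\geq n^2/4$, we obtain the following consequence of Theorem~\ref{thm:main} and~\cite{FJP}. It confirms, for connected non-complete graphs, the suggestion in~\cite{BBP} that the condition $\Delta=o(n)$ is not needed in their Corollary~2.

\begin{corollary}
Let $G$ be a connected graph on $n$ vertices with maximum degree $3\leq\Delta\leq n-2$. From any non-frozen colouring, Glauber dynamics with $\Delta+1$ colours converges to a distribution at total variation distance at most $4/n^2$ from the uniform distribution on $\Omega(G)$.
\end{corollary}

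We deduce Theorem~\ref{thm:main} from two extremal results, one for the numerator and one for the denominator. The first says that $J(\ell)$ has the largest number of frozen colourings.

\begin{theorem}\label{thm:frozen}
If $G$ is as in Theorem~\ref{thm:main}, then
\[
|\Omega^*(G)|\leq\Delta(\Delta+1)\big((\Delta-1)!\big)^{\ell}\;,
\]
and equality holds for $J(\ell)$.
\end{theorem}

The second says that $J(\ell)$ has the smallest number of colourings.

\begin{theorem}\label{thm:proper}
If $G$ is as in Theorem~\ref{thm:main} and $\Omega^*(G)\neq\emptyset$, then
\[
|\Omega(G)|\geq\big((2\Delta^2)^{\ell}+\Delta(1-\Delta)^{\ell}\big)\big((\Delta-1)!\big)^{\ell}\;,
\]
with equality if and only if $G$ is isomorphic to $J(\ell)$.
\end{theorem}

Theorem~\ref{thm:frozen} is an analogue of a result of Bessy and Havet~\cite{BH}, who showed that a connected $k$-regular graph on $n$ vertices has at most $k((k-1)!)^{n/2}$ proper $k$-edge-colourings. Like them, we reveal the colouring along a suitable order and apply a convexity inequality for factorials. We combine this with the classical relation between perfect codes and the eigenvalue $-1$ (see~\cite[Section~9.3]{GR}), and with a sharp bound on the multiplicity of this eigenvalue. The proof is in Section~\ref{sec:frozen}.

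Theorem~\ref{thm:proper} should be compared with Csikv\'ari's bound $|\Omega(G)|\geq((\Delta+1)!)^{n/(\Delta+1)}$ for all $\Delta$-regular graphs (see~\cite{Zhao}), which is attained by disjoint cliques. Lower bounds for $\Delta$-colourings are discussed in~\cite{CFLSW}. We add the vertices one by one and estimate the expected number of colours available to the new vertex, in the spirit of Rosenfeld~\cite{Ros} and Hurley and Pirot~\cite{HP}. These estimates, proved in Section~\ref{sec:ext}, do not cover copies of a clique minus an edge. In Section~\ref{sec:proper} we replace such subgraphs with weighted edges, by the usual two-terminal reduction for the Potts model (see~\cite{Sokal}), and obtain a bound that is nearly exact. The remaining error is removed in Section~\ref{sec:extremal}.

\section{Preliminaries}\label{sec:prelim}

We fix $\Delta\geq3$ and set $q=\Delta+1$. The set of colours is always $[q]$, even for graphs of smaller maximum degree. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$, and $(q)_j=q(q-1)\cdots(q-j+1)$. Logarithms are natural.

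\subsection{Lifts and beads}

An \emph{$\ell$-lift of $K_j$} is a graph whose vertex set is partitioned into $j$ independent sets of size $\ell$, called \emph{fibres}, so that any two fibres induce a perfect matching. Every closed neighbourhood contains one vertex of each fibre. The components of a lift of $K_j$ are lifts of $K_j$, and deleting a fibre leaves a lift of $K_{j-1}$.

As observed in~\cite[Claim~2]{BBP}, a graph of maximum degree $\Delta$ with a frozen colouring is a lift of $K_q$. Indeed, each colour appears exactly once in each closed neighbourhood, so the colour classes can be taken as fibres.

A \emph{bead} in a lift of $K_j$, where $j\geq3$, is an induced copy of $K_j$ minus an edge.

\begin{claim}\label{cla:nobead}
Let $j\geq3$ and $\ell\geq2$, and let $G$ be a connected $\ell$-lift of $K_j$ with no bead. Then
\begin{itemize}
\item[(a)] every neighbourhood contains at least two non-adjacent pairs, and in particular $j\geq4$;
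\item[(b)] among any two fibres there is one whose deletion leaves a non-complete component.
\end{itemize}
\end{claim}
\begin{proof}
If $N(v)$ has no non-adjacent pair then $G=K_j$, and if it has exactly one then $N[v]$ is a bead. This proves (a). For (b), take a vertex $x$ in a third fibre. Only one pair in $N(x)$ meets both given fibres. Hence some non-adjacent pair in $N(x)$ avoids one of them, and it forms an induced path with $x$.
\end{proof}

\subsection{Weighted colourings}

A \emph{weighted graph} is a graph of maximum degree at most $\Delta$ in which each edge has a real \emph{parameter} $s$ of one of two kinds. Either $s=1$, and the edge is \emph{hard}, or
\[
-\frac{1}{2\Delta}\leq s\leq\frac1{\Delta^2}\;,
\]
and the edge is \emph{soft}. For colours $c,c'$, let
\[
w_s(c,c')=1-\frac{1-s}{q}-s\cdot\one[c=c']\;.
\]
We write $w_{uv}$ for $w_s$ when the edge $uv$ has parameter $s$. If $\Pi$ is the $q\times q$ projection matrix with all entries $1/q$, then as a matrix
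\begin{equation}\label{eq:matrix}
w_s=\Delta\Pi-s(I-\Pi)\;.
\end{equation}
For each $c'$, the function $1-w_s(\cdot,c')$ is a probability distribution on $[q]$. Thus $0\leq w_s\leq1$, and for all parameters $s_1,\dots,s_d$ and colours $c_1,\dots,c_d$ we have
\begin{equation}\label{eq:greedy}
\sum_{c\in[q]}\prod_{i=1}^dw_{s_i}(c,c_i)\geq\sum_{c\in[q]}\Big(1-\sum_{i=1}^d\big(1-w_{s_i}(c,c_i)\big)\Big)=q-d\;.
\end{equation}

The \emph{weight} of a map $\beta:V(H)\to[q]$ on a weighted graph $H$ is $\prod_{uv\in E(H)}w_{uv}(\beta(u),\beta(v))$. Let $Z(H)$ be the sum of the weights of all maps. It is positive by~\eqref{eq:greedy}, and affine in each parameter. An unweighted graph is regarded as having only hard edges, in which case $Z(H)$ is its number of $q$-colourings.

A \emph{random colouring} of $H$ is a map chosen with probability proportional to its weight. Its restrictions to the components of $H$ are independent, and the law of each is invariant under permutations of the colours. For $v\in V(H)$ and a map $\beta$ on $H-v$, define
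\[
\Ext(v,\beta)=\sum_{c\in[q]}\prod_{u\in N(v)}w_{uv}(c,\beta(u))\;.
\]
If $\beta$ is a random colouring of $H-v$, then $Z(H)/Z(H-v)=\Ex[\Ext(v,\beta)]$.

Finally, for $3\leq j\leq q$ let
\[
\mu_j=\frac{\Delta(q-j+2)}{q(q-j+1)}\;,\qquad\lambda_j=\mu_j\cdot(q)_j\;,\qquad\eta_j=\frac{1-1/\mu_j}{\Delta^2}\;.
\]
Both $\mu_j$ and $\eta_j$ increase with $j$, and $\mu_j>1$. We will use the values
\begin{equation}\label{eq:values}
\lambda_3=\Delta^3\;,\qquad\lambda_q=2\Delta^2(\Delta-1)!\;,\qquad\eta_3=\frac1{\Delta^4}\;,\qquad\eta_\Delta=\frac{\Delta-2}{3\Delta^3}\leq\frac1{81}\;.
\end{equation}
For $3\leq j\leq\Delta$, let $\rho_j=\lambda_{j+1}/\lambda_j$. Writing $k=q-j$, we have
\begin{equation}\label{eq:rho}
\rho_j=\frac{(k+1)^2}{k+2}=k+\frac1{k+2}\qquad\text{and}\qquad\mu_j\rho_j=\frac{\Delta(k+1)}{q}\;.
\end{equation}
If $G$ is a weighted $\ell$-lift of $K_j$, we set $\Phi(G)=Z(G)/\lambda_j^{\ell}$.

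\section{Number of frozen colourings}\label{sec:frozen}

In this section $G$ is a connected $\ell$-lift of $K_q$, and $M=A+I$, where $A$ is the adjacency matrix of $G$ over $\mathbb{R}$. We denote by $e_v$ the unit vector of a vertex $v$.

\begin{lemma}\label{lem:rank}
The rank of $M$ is at least $3\ell-2$.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_\ell$ be the vertices of one fibre, and let $(a,i)$ be the vertex of $N[x_i]$ in the $a$-th fibre. For $a\neq b$, let $\pi_{ab}$ be the permutation of $[\ell]$ such that $(a,i)$ is adjacent to $(b,\pi_{ab}(i))$. Let $\pi_{aa}$ be the identity. The vectors $y_{a,i}=e_{(a,i)}-e_{x_i}$ satisfy
\begin{equation}\label{eq:gram}
e_{x_i}^TMe_{x_m}=\one[m=i]\;,\qquad y_{a,i}^TMe_{x_m}=0\;,\qquad y_{a,i}^TMy_{b,m}=\one[m=\pi_{ab}(i)]-\one[m=i]\;.
\end{equation}

We assign a value $a(i)\in[q]$ to each $i\in\{2,\dots,\ell\}$, in stages. Start with $S=\{1\}$. While $S\neq[\ell]$, connectivity gives $a,b\in[q]$ and $i_0\in S$ with $\pi_{ab}(i_0)\notin S$. Let $O$ be the orbit of $i_0$ under the group generated by $\pi_{a1},\dots,\pi_{aq}$. Set $a(i)=a$ for all $i\in O\sm S$, and replace $S$ with $S\cup O$. For $2\leq i\leq\ell$, define
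\[
f_i=y_{a(i),i}\qquad\text{and}\qquad g_i=\sum_{b\in[q]}y_{b,i}\;.
\]

We first show that $f_i^TMf_m=0$ for all $i,m\geq2$. If $i$ and $m$ were treated at the same stage, then $a(i)=a(m)$ and this follows from~\eqref{eq:gram}. Otherwise we may assume that $i$ was treated before $m$. Then $\pi_{a(i)a(m)}(i)$ lies in the orbit used for $i$, while $m$ does not, and again we conclude by~\eqref{eq:gram}.

Next we show that the matrix $B=(f_i^TMg_m)_{i,m\geq2}$ is invertible. Suppose that $Bh=0$, and put $h(1)=0$. By~\eqref{eq:gram},
\[
h(i)=\frac1q\sum_{b\in[q]}h\big(\pi_{a(i)b}(i)\big)\qquad\text{for every }i\geq2\;.
\]
So if $|h|$ attains its maximum at $i\geq2$, then it also does so at each $\pi_{a(i)b}(i)$. From any $i\geq2$, a sequence of steps of this form leads to $1$ or to an index treated at an earlier stage, because the generators of a finite group generate it as a semigroup. Therefore the maximum is attained at $1$, and $h=0$.

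The Gram matrix with respect to $M$ of the $3\ell-2$ vectors $e_{x_i}$, $f_i$ and $g_i$ is thus
\[
\begin{pmatrix}I&0&0\\0&0&B\\0&B^T&*\end{pmatrix},
\]
which is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frozen}]
We may assume that $G$ is an $\ell$-lift of $K_q$. Order its vertices as $u_1,\dots,u_n$ so that each $u_i$ with $i\geq2$ has an earlier neighbour. Let
\[
S_i=N[u_1]\cup\dots\cup N[u_i]\qquad\text{and}\qquad U_i=\{f\in\ker M:\ f\text{ vanishes on }S_i\}\;.
\]
By Lemma~\ref{lem:rank}, $\dim\ker M\leq(q-3)\ell+2$. The functions that are constant on each fibre and have sum zero form a subspace of $\ker M$ of dimension $q-1$, which meets $U_1$ trivially. Hence the numbers $\delta_i=\dim U_{i-1}-\dim U_i$ satisfy
\begin{equation}\label{eq:delta}
\sum_{i=2}^n\delta_i=\dim U_1\leq(q-3)(\ell-1)\;.
\end{equation}

Fix $i\geq2$ and let $X=S_i\sm S_{i-1}$. As $u_i$ and one of its neighbours lie in $S_{i-1}$, we have $|X|\leq q-2$. The restrictions to $X$ of the elements of $U_{i-1}$ form a space $U$ of dimension $\delta_i$. Say that $x,x'\in X$ are equivalent if $e_x-e_{x'}\in U$. If the equivalence classes have sizes $t_1,\dots,t_r$, then $\sum_m(t_m-1)\leq\delta_i$.

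Let $\alpha,\alpha'\in\Omega^*(G)$ agree on $S_{i-1}$. Both are bijective on $N[u_i]$, so they map $X$ bijectively onto the same set of colours. Suppose that $\alpha(x)=\alpha'(x')=c$ with $x,x'\in X$. The matrix $M$ sends the indicator vector of a colour class of a frozen colouring to the all-ones vector. So the difference of the indicator vectors of $\alpha^{-1}(c)$ and $(\alpha')^{-1}(c)$ belongs to $U_{i-1}$. Its restriction to $X$ is $e_x-e_{x'}$, and thus $x$ and $x'$ are equivalent. It follows that, given the restriction of a frozen colouring to $S_{i-1}$, the number of possible restrictions to $X$ is at most
\[
\prod_{m=1}^rt_m!\leq\prod_{m=1}^r\big((q-2)!\big)^{\frac{t_m-1}{q-3}}\leq\big((q-2)!\big)^{\frac{\delta_i}{q-3}}\;.
\]
Here we used that $(t!)^{1/(t-1)}$, the geometric mean of $2,\dots,t$, increases with $t$. There are at most $q!$ possible restrictions to $S_1$, so~\eqref{eq:delta} gives
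\[
|\Omega^*(G)|\leq q!\big((q-2)!\big)^{\ell-1}=\Delta(\Delta+1)\big((\Delta-1)!\big)^{\ell}\;.
\]

In $J(\ell)$, give one colour to all the $a_i$, a second colour to all the $b_i$, and distribute the other $\Delta-1$ colours bijectively over the remaining vertices of each bead. All these colourings are frozen, so the bound is attained.
\end{proof}

\section{Extensions to one vertex}\label{sec:ext}

We now bound $Z(H)/Z(H-v)$ from below. The first estimate reduces to a statement about list colourings of three small graphs: the edgeless graph $3K_1$, the disjoint union $K_2+K_1$, and the cycle $C_4$. An \emph{$L$-colouring} is a proper colouring in which each vertex $u$ has a colour from its list $L(u)$. Given a set $F$ of colours, we call it \emph{rainbow} if it is injective and takes its values in $F$.

\begin{lemma}\label{lem:lists}
Let $k\geq1$, let $X$ be one of $3K_1$, $K_2+K_1$ and $C_4$, and let $F$ be a set of $|V(X)|+k$ colours. Suppose that $|L(u)|\geq d_X(u)+k+1$ for every vertex $u$. Then a uniformly random $L$-colouring is rainbow with probability at most $\frac{k+1}{k+2}$. If $X=3K_1$, the probability is at most $\frac{k}{k+1}$.
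\end{lemma}
\begin{proof}
Replace each list by an independent uniformly random sublist of size $d_X(u)+k+1$. All $L$-colourings survive with the same probability, so it suffices to treat lists of exactly this size. We may also assume that $L(u)\subseteq F$ when $u$ is isolated. Indeed, exchanging a colour of $L(u)\sm F$ for one of $F\sm L(u)$ preserves the number of $L$-colourings and destroys no rainbow one.

\smallskip
\noindent\underline{\textit{Case 1:}} $X=3K_1$.
Let $n_c$ be the number of lists that contain $c$. The probability that $c$ is used more than once is $1/(k+1)^2$ if $n_c=2$, and $(3k+1)/(k+1)^3\geq2/(k+1)^2$ if $n_c=3$. These events are disjoint, and $\sum_{c\in F}(n_c-1)=2k$. So some colour is repeated with probability at least $2k/(k+1)^2\geq1/(k+1)$.

\smallskip
\noindent\underline{\textit{Case 2:}} $X=K_2+K_1$.
Let $u$ be the isolated vertex. The edge has at least $(k+2)(k+1)\geq2(k+2)$ colourings, and at most two of them use the two colours of $F\sm L(u)$. Every other one uses a colour outside $F$ or a colour of $L(u)$. So the colouring fails to be rainbow with probability at least $\frac{k+1}{k+2}\cdot\frac1{k+1}$.

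\smallskip
\noindent\underline{\textit{Case 3:}} $X=C_4$.
Suppose that some $L(u)$ contains a colour outside $F$. Whenever the other three vertices have distinct colours in $F$, this colour is allowed at $u$, and at most $k+1$ choices for $u$ give a rainbow colouring. The bound follows. We may therefore assume that $L(u)=F\sm\{f(u)\}$ for every $u$.

Let $\{u,u'\}$ and $\{x,x'\}$ be the non-adjacent pairs, let $\cR$ be the set of rainbow colourings, and let
\[
\cR_u=\{\beta\in\cR:\ \beta(u')\neq f(u)\}\;,\qquad\cR_x=\{\beta\in\cR:\ \beta(x')\neq f(x)\}\;.
\]
For $\beta\in\cR_u$, recolouring $u$ with $\beta(u')$ gives an $L$-colouring whose only monochromatic pair is $\{u,u'\}$. Each such colouring is obtained at most $k+1$ times. The same holds for $\{x,x'\}$, so there are at least $(|\cR_u|+|\cR_x|)/(k+1)$ colourings that are not rainbow.

It remains to check that $|\cR_u|+|\cR_x|\geq|\cR|$. This is clear if $f(u)=f(u')$ or $f(x)=f(x')$. Otherwise one of $f(x),f(x')$ differs from $f(u)$, and by colouring that vertex first we see that $|\cR\sm\cR_u|\leq(k+2)^2(k+1)$. On the other hand, each of the $k+2$ colours of $L(u')\sm\{f(u)\}$ extends greedily to at least $(k+2)(k+1)k$ rainbow colourings. Hence $|\cR_u|\geq|\cR|/2$, and similarly $|\cR_x|\geq|\cR|/2$.
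\end{proof}

\begin{lemma}\label{lem:local}
Let $3\leq j\leq\Delta$, let $H$ be a weighted graph of maximum degree $j$, and let $v$ have degree $j$. Suppose that $N(v)$ contains two non-adjacent pairs, or spans an edge with non-positive parameter. Then $Z(H)\geq\rho_jZ(H-v)$.
\end{lemma}
\begin{proof}
Let $k=q-j$ and $N=N(v)$. Since $Z(H)-\rho_jZ(H-v)$ is affine in each parameter, we may assume that each parameter is either $1$ or non-positive. On a soft edge we then have $w_s\geq1-\frac{1-s}q\geq1-\frac1\Delta$. If $v$ is incident with a soft edge, then~\eqref{eq:greedy} and $\Delta\geq k+2$ give $\Ext(v,\beta)\geq(k+1)(1-\frac1\Delta)\geq\rho_j$ for every $\beta$.

So assume that all edges at $v$ are hard. Then $\Ext(v,\beta)=q-|\beta(N)|$. By~\eqref{eq:rho}, it suffices to prove that the maps on $H-v$ that are injective on $N$ carry at most a fraction $\frac{k+1}{k+2}$ of the total weight. We prove this with the colours outside $N$ fixed. An edge $uy$ with $u\in N$ and $y\notin N[v]$ then contributes a factor which is a convex combination of the functions $\one[\beta(u)\neq c]$, $c\in[q]$. The required inequality is linear in this factor. We may thus assume that each such edge simply forbids one colour at $u$.

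Suppose first that $N$ spans a soft edge, with an end $u$. Fix distinct colours on $N\sm\{u\}$. Let $\xi$ be the product of $1-\frac{1-s}q$ over the soft edges from $u$ to $N$. The other edges at $u$ in $H-v$ forbid at most $j-2$ colours. Each of the remaining colours, of which there are at least $k+2$, has weight at least $\xi$ at $u$. At most $k+1$ of them are unused on $N\sm\{u\}$, and these have weight exactly $\xi$. This gives the bound.

Suppose now that $N$ spans only hard edges. If two non-adjacent pairs in $N$ share a vertex, then some $X\subseteq N$ induces $3K_1$ or $K_2+K_1$. Otherwise some $X\subseteq N$ induces $C_4$. Fix distinct colours on $N\sm X$, and let $F$ be the set of the other $|X|+k$ colours. At most $j-1-d_X(u)$ colours are now forbidden at each $u\in X$, so Lemma~\ref{lem:lists} gives the bound.
\end{proof}

A vertex that joins several components gains an extra factor $\mu_j$.

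\begin{lemma}\label{lem:merge}
Let $H$ be a weighted graph, let $v$ have degree $j$ with $3\leq j\leq\Delta$, and let $\beta$ be a random colouring of $H-v$.
\begin{itemize}
\item[(a)] If $N(v)$ meets at least two components of $H-v$, then $\Ex[\Ext(v,\beta)]\geq\mu_j\rho_j$.
\item[(b)] If $N(v)$ meets at least three components of $H-v$, then $\Ex[\log\Ext(v,\beta)]\geq\log(\mu_j\rho_j)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $k=q-j$. Given $\beta$, choose independently for each $u\in N(v)$ a colour $c_u$ with distribution $1-w_{uv}(\cdot,\beta(u))$. Let $Y$ be the number of colours that are not chosen, so that $\Ext(v,\beta)=\Ex[Y\mid\beta]$. Split $N(v)$ into non-empty parts, two for (a) and three for (b), so that no component of $H-v$ meets two parts. Denote their sizes by $j_i$. The tuples of colours $c_u$ on different parts are independent, and the law of each is invariant under permutations of $[q]$.

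A given colour is chosen in the $i$-th part with probability at most $j_i/q$. In case (a) we deduce that $\Ex[Y]\geq(q-j_1)(q-j_2)/q\geq\Delta(k+1)/q=\mu_j\rho_j$.

In case (b), note that $Y\geq k$, with equality only if all the $c_u$ are distinct. Applying twice the inequality $(q)_a(q)_b\geq q\cdot(q)_{a+b-1}$, valid for $a,b\geq1$, we get
\[
\Pr(Y=k)\leq\frac{(q)_j}{(q)_{j_1}(q)_{j_2}(q)_{j_3}}\leq\frac{(q)_j}{q^2(q)_{j-2}}=\frac{(k+2)(k+1)}{q^2}\;.
\]
Since $\log(1+\frac1k)\leq\frac12(\frac1k+\frac1{k+1})$ and $k\leq q-3$,
\[
\Pr(Y=k)\log\Big(1+\frac1k\Big)\leq\frac{(k+2)(1+\frac1{2k})}{q^2}\leq\frac1q+\frac1{2q^2}\leq\log\frac{q}{q-1}\;.
\]
By Jensen's inequality, $\Ex[\log\Ext(v,\beta)]\geq\Ex[\log Y]\geq\log(k+1)-\log(q/\Delta)=\log(\mu_j\rho_j)$.
\end{proof}

\section{Number of proper colourings}\label{sec:proper}

In this section we show that $\Phi(G)$ is not much smaller than $1$ for any connected weighted lift $G$, except for a clique with only hard edges. We start with cliques.

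\begin{lemma}\label{lem:clique}
Let $3\leq j\leq q$ and let $K$ be a weighted copy of $K_j$. Then $\Phi(K)\geq1/\mu_j$. If $K$ has a soft edge then $\Phi(K)\geq1-\eta_j$, and if it has an edge with parameter $0$ then $\Phi(K)\geq1$.
\end{lemma}
\begin{proof}
By~\eqref{eq:greedy} we have $Z(K)\geq(q)_j$, which is the first bound. Suppose that some edge has parameter $s_1\leq0$. By Lemma~\ref{lem:local}, deleting a vertex outside this edge does not increase $\Phi$, as long as at least three vertices remain. We reach a triangle with parameters $s_1,s_2,s_3$, and by~\eqref{eq:matrix},
\[
\Phi(K)\geq\frac{\tr(w_{s_1}w_{s_2}w_{s_3})}{\Delta^3}=1-\frac{s_1s_2s_3}{\Delta^2}\;.
\]
This equals $1$ if $s_1=0$. In general it is at least $1-\frac1{4\Delta^4}\geq1-\eta_j$, since $s_1s_2s_3>0$ requires two negative factors. Finally, if some edge has parameter $0<s\leq\Delta^{-2}$, then interpolating between the parameters $0$ and $1$ gives $\Phi(K)\geq(1-s)+s/\mu_j\geq1-\eta_j$.
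\end{proof}

Let $G$ be a connected $\ell$-lift of $K_j$, and let $D$ be a bead with missing edge $ab$. Since $D$ is a closed neighbourhood, it has one vertex in each fibre. Exactly two edges $aa'$ and $bb'$ leave $D$, where $a'$ is in the fibre of $b$ and $b'$ is in the fibre of $a$. The only neighbour of $a'$ in the fibre of $a$ is $a$ itself, so $a'b'$ is not an edge. Deleting $D$ and adding the edge $a'b'$ therefore gives a connected $(\ell-1)$-lift of $K_j$, which we denote by $G_D$.

\begin{lemma}\label{lem:bead}
Let $3\leq j\leq q$ and let $D$ be a bead of a connected weighted lift $G$ of $K_j$. Keeping the parameters of all other edges, one can make $a'b'$ a soft edge of $G_D$ in such a way that $\Phi(G)\geq\Phi(G_D)$.
\end{lemma}
\begin{proof}
Let $W(c,c')$ be the total weight of the maps on $D$ that send $a$ to $c$ and $b$ to $c'$. By the symmetry of the colours,
\begin{equation}\label{eq:W}
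W=\Lambda\big(\Pi+\zeta(I-\Pi)\big)
\end{equation}
for some real $\zeta$, where $\Lambda>0$ is the common row sum. The vertex $b$ has at most $q-2$ neighbours in $D$. So once the rest of $D$ is coloured, the colours at $b$ have total weight at least $2$ by~\eqref{eq:greedy}, and each has weight at most $1$. Hence the diagonal entry $\Lambda(1+\Delta\zeta)/q$ lies in $[0,\Lambda/2]$, and $-1/\Delta\leq\zeta\leq1/2$.

Adding to $D$ the edge $ab$ with parameter $0$ gives a clique of total weight $q\Lambda\cdot\Delta/q$. By Lemma~\ref{lem:clique},
\begin{equation}\label{eq:Lambda}
\Lambda\Delta\geq\lambda_j\;.
\end{equation}
Let $s_1$ and $s_2$ be the parameters of $aa'$ and $bb'$. By~\eqref{eq:matrix},
\[
w_{s_1}Ww_{s_2}=\Lambda\big(\Delta^2\Pi+s_1s_2\zeta(I-\Pi)\big)=\Lambda\Delta\cdot w_s\;,\qquad\text{where }s=-\frac{s_1s_2\zeta}{\Delta}\;.
\]
As $-\frac1{2\Delta}\leq s_1s_2\leq1$, we have $-\frac1\Delta\leq s_1s_2\zeta\leq\frac12$, so $s$ is a soft parameter. If we give it to $a'b'$, then $Z(G)=\Lambda\Delta\cdot Z(G_D)\geq\lambda_jZ(G_D)$.
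\end{proof}

From now on $G_D$ carries these parameters. When there is no bead, we delete a fibre instead.

\begin{lemma}\label{lem:fibre}
Let $3\leq j\leq\Delta$ and $\ell\geq2$, and let $G$ be a connected weighted $\ell$-lift of $K_{j+1}$ with no bead. Let $T$ be a fibre, let $v\in T$, and let $G_1,\dots,G_r$ be the components of $G-T$. Then
\[
\Phi(G)\geq\frac{Z(G)}{\rho_jZ(G-v)}\cdot\mu_j^{r-1}\prod_{i=1}^r\Phi(G_i)\geq\mu_j^{r-1}\prod_{i=1}^r\Phi(G_i)\;.
\]
\end{lemma}
\begin{proof}
The second inequality follows from Claim~\ref{cla:nobead}(a) and Lemma~\ref{lem:local}. The first one is equivalent to
\begin{equation}\label{eq:goal}
Z(G-v)\geq(\mu_j\rho_j)^{r-1}\rho_j^{\ell-r}Z(G-T)\;.
\end{equation}
We prove it by adding the vertices of $T\sm\{v\}$ to $G-T$ in three steps.

\smallskip
\noindent\textbf{Step 1:} As long as some vertex of $T\sm\{v\}$ has neighbours in exactly two components of the current graph, add it. By Lemma~\ref{lem:merge}(a), each addition multiplies $Z$ by at least $\mu_j\rho_j$. Let $H$ be the resulting graph and let $t$ be its number of components. We have added $r-t$ vertices.

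\smallskip
\noindent\textbf{Step 2:} If $t=1$, we skip this step. Otherwise, let $T'$ be the set of vertices of $T$ with neighbours in at least two components of $H$. None of them belongs to $H$. We claim that $|T'|\geq t$.

Let $C$ be a component of $H$. As $C-T$ is a union of components of $G-T$, it has equally many vertices in each fibre other than $T$. The sets $N(x)$ with $x\in T$ partition $V(G)\sm T$, and each has one vertex in each of these fibres. For $x\notin T'$, the set $N(x)$ is contained in $C$ or disjoint from it. Therefore the vertices of $C$ with a neighbour in $T'$ are also equally distributed among the fibres other than $T$. There is at least one such vertex, because $G$ is connected. So in any fixed fibre other than $T$, the $|T'|$ neighbours of $T'$ meet every component of $H$. This proves the claim.

Choose $T''\subseteq T'\sm\{v\}$ of size $t-1$. Since Step~1 has ended, each vertex of $T''$ has neighbours in at least three components of $H$. Let $\beta$ be a random colouring of $H$. As $T''$ is independent, adding all its vertices multiplies $Z$ by
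\[
\Ex\Big[\prod_{x\in T''}\Ext(x,\beta)\Big]\geq\exp\Big(\sum_{x\in T''}\Ex[\log\Ext(x,\beta)]\Big)\geq(\mu_j\rho_j)^{t-1}\;,
\]
by Jensen's inequality and Lemma~\ref{lem:merge}(b).

\smallskip
\noindent\textbf{Step 3:} Add the remaining $\ell-r$ vertices of $T\sm\{v\}$ one by one. By Claim~\ref{cla:nobead}(a) and Lemma~\ref{lem:local}, each addition multiplies $Z$ by at least $\rho_j$. This proves~\eqref{eq:goal}.
\end{proof}

\begin{proposition}\label{prop:approx}
Let $3\leq j\leq q$ and let $G$ be a connected weighted lift of $K_j$. Then $\Phi(G)\geq1/\mu_j$. If $G$ is not complete or has a soft edge, then $\Phi(G)\geq1-\eta_j$.
\end{proposition}
\begin{proof}
We use induction on the number of vertices. Complete graphs are covered by Lemma~\ref{lem:clique}. Let $G$ be non-complete; since $1-\eta_j\geq1/\mu_j$, it suffices to prove the second bound. If $G$ has a bead $D$, then $G_D$ has a soft edge and $\Phi(G)\geq\Phi(G_D)\geq1-\eta_j$.

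Otherwise, by Claim~\ref{cla:nobead}, $j\geq4$ and there is a fibre $T$ such that $G-T$ has a non-complete component $G_1$. By induction, $\Phi(G_1)\geq1-\eta_{j-1}$, and each other component $G_i$ satisfies $\Phi(G_i)\geq1/\mu_{j-1}$. Lemma~\ref{lem:fibre} gives $\Phi(G)\geq1-\eta_{j-1}\geq1-\eta_j$.
\end{proof}

\section{Graphs with the largest proportion of frozen colourings}\label{sec:extremal}

To obtain the exact result, we look for one vertex at which the factor $\rho_\Delta=4/3$ of Lemma~\ref{lem:local} can be improved. A vertex $v$ of degree $\Delta$ in a weighted graph $H$ is \emph{good} if
\begin{itemize}
\item[-] $v$ is incident with a soft edge; or
\item[-] all edges of $H$ are hard, and $v$ has three distinct neighbours $u,x,y$ with $ux,uy\notin E(H)$.
\end{itemize}

\begin{lemma}\label{lem:good}
If $v$ is a good vertex of $H$, then $Z(H)\geq\frac{49}{36}Z(H-v)=\frac{49}{48}\rho_\Delta Z(H-v)$.
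\end{lemma}
\begin{proof}
Suppose that $v$ is incident with a soft edge with parameter $s$. By~\eqref{eq:greedy}, the other edges at $v$ give the colours a total weight of at least $2$, and they give each colour a weight of at most $1$. If $s\leq0$, then $\Ext(v,\beta)\geq2(1-\frac{1-s}q)\geq\frac{17}{12}$. If $s\geq0$, then $\Ext(v,\beta)\geq2(1-\frac1q)-s\geq\frac{25}{18}$. Both values exceed $\frac{49}{36}$.

Suppose now that all edges are hard, and let $X=\{u,x,y\}$ be as in the definition. We must show that a random colouring of $H-v$ is injective on $N(v)$ with probability at most $\frac{23}{36}$. Let $\gamma$ be its restriction to $H-v-X$. For each vertex of $X$, let its list $L$ consist of the colours that $\gamma$ does not use on its neighbours. Let $F$ be the set of colours that $\gamma$ does not use on $N(v)\sm X$. Given $\gamma$, the colouring of $X$ is a uniformly random $L$-colouring. Injectivity on $N(v)$ requires that $|F|=4$ and that this $L$-colouring is rainbow. If $xy\notin E(H)$, the probability is at most $\frac12$ by Lemma~\ref{lem:lists} with $k=1$.

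So let $xy\in E(H)$. Then $|L(u)|\geq2$ and $|L(x)|,|L(y)|\geq3$. We call $\gamma$ \emph{special} if $|F|=4$ and there is a colour $a\in F$ such that
\[
L(x)=L(y)=F\sm\{a\}\;,\qquad a\in L(u)\;,\qquad|L(u)|=2\;.
\]

\smallskip
\noindent\textbf{Part 1:} \emph{Given $\gamma$ with $|F|=4$, the colouring of $X$ is rainbow with probability at most $\frac23$ if $\gamma$ is special, and at most $\frac7{12}$ otherwise.}

For $c\in F$, let $p_c$ be the probability that both $x$ and $y$ have colours in $F\sm\{c\}$. For $c\notin F$, let $p_c=0$. The probability to be bounded is the average of $p_c$ over $c\in L(u)$. If $L(x)=L(y)=F\sm\{a\}$ for some $a\in F$, then $p_a=1$ and $p_c\leq\frac13$ for $c\neq a$. The average is then at most $\frac23$, and at most $\frac59$ unless $\gamma$ is special.

Otherwise, take distinct $c,c'\in F$. The edge $xy$ has at least six $L$-colourings, and at most two of them count towards both $p_c$ and $p_{c'}$. At least one counts towards neither. This is clear if $L(x)$ or $L(y)$ contains a colour outside $F$. If not, each of these lists misses at most one colour of $F$ and they do not miss the same one, so $(c,c')$ or $(c',c)$ is an $L$-colouring of $xy$. Hence $p_c+p_{c'}\leq\frac76$. This also holds when $c$ or $c'$ is outside $F$, so the average is at most $\frac7{12}$.

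\smallskip
\noindent\textbf{Part 2:} \emph{The probability that $\gamma$ is special is at most $\frac23$.}

Every colouring of $H-v-X$ has at least $12$ extensions to $X$, and a special one has exactly $12$. So it suffices to show that at most two thirds of the colourings of $H-v-X$ are special. If a special colouring exists, then $x$ has degree $\Delta$, and every special colouring gives distinct colours to the $q-3$ vertices of $N(x)\sm\{v,y\}$. Since $u\in N[v]\sm N[x]$, there is then a vertex $z\in N(x)\sm N[v]$. Group the colourings of $H-v-X$ into classes whose members differ only at $z$. The set $F$ is constant on each class.

If $zy\notin E(H)$, then each class has at least two members and $L(y)$ is constant on it. In a special member, the condition $L(x)=L(y)$ determines the colour of $z$. So at most one member is special.

If $zy\in E(H)$, then each class has at least three members. Consider a class with two distinct special members $\gamma$ and $\gamma'$. The colour $\gamma(z)$ is in the list of $x$ under $\gamma'$, and hence in $F$. It is not in the list of $x$ under $\gamma$. So it is the colour $a$ associated with $\gamma$, and it belongs to the list of $u$ under $\gamma$. In particular $zu\notin E(H)$, and $L(u)$ is constant on the class. The same argument shows that each special member colours $z$ from this set of size two, so at most two members are special.

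\smallskip
By the two parts, the probability of injectivity is at most $\frac23\cdot\frac23+\frac13\cdot\frac7{12}=\frac{23}{36}$.
\end{proof}

\begin{claim}\label{cla:good}
Let $\ell\geq2$ and let $G$ be a connected weighted $\ell$-lift of $K_q$ with no bead. Then some fibre $T$ contains a good vertex and is such that $G-T$ has a non-complete component.
\end{claim}
\begin{proof}
By Claim~\ref{cla:nobead}(b), it suffices to find an edge with two good ends. Any soft edge will do, so assume that all edges are hard. Two vertices of the same fibre are at distance at least three. Hence there is a path $x_0x_1x_2x_3$ with $N[x_0]\cap N[x_3]=\emptyset$. As $|N[x_0]|\geq4$, one of its three edges $uv$ satisfies $|N[u]\sm N[v]|\geq2$. By regularity $|N[v]\sm N[u]|\geq2$ as well, so $u$ and $v$ are good.
\end{proof}

A \emph{necklace} is a weighted copy of $K_q$ with at most one soft edge, or a weighted copy of $J(\ell)$, $\ell\geq2$, in which every soft edge is a link. Note that the links of $J(\ell)$ are precisely its edges that lie in no triangle.

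\begin{proposition}\label{prop:gap}
If a connected weighted $\ell$-lift $G$ of $K_q$ is not a necklace, then $\Phi(G)\geq\frac{245}{243}$.
\end{proposition}
\begin{proof}
By~\eqref{eq:values}, we have $\frac{49}{48}(1-\eta_\Delta)\geq\frac{49}{48}\cdot\frac{80}{81}=\frac{245}{243}$. We use induction on $\ell$.

If $\ell=1$, then $G$ has two soft edges. Take a vertex $v$ that lies on one of them and not on the other. By Lemmas~\ref{lem:good} and~\ref{lem:clique}, $\Phi(G)\geq\frac{49}{48}\Phi(G-v)\geq\frac{49}{48}(1-\eta_\Delta)$.

Suppose that $\ell\geq2$ and that $G$ has no bead. Take $T$ and a good vertex $v\in T$ as in Claim~\ref{cla:good}. Lemma~\ref{lem:fibre} with $j=\Delta$, Lemma~\ref{lem:good} and Proposition~\ref{prop:approx} give $\Phi(G)\geq\frac{49}{48}(1-\eta_\Delta)$.

Finally, suppose that $G$ has a bead $D$. If $G_D$ is not a necklace, we conclude by Lemma~\ref{lem:bead} and induction. If it is a necklace, then its new edge is a link, or its only soft edge when $G_D$ is complete. So $G$ is a weighted copy of $J(\ell)$ whose beads other than $D$ have only hard edges. As $G$ is not a necklace, $D$ contains a soft edge. Let $D'$ be another bead of $G$. Then $G_{D'}$ has two soft edges, one of which lies in a triangle, so it is not a necklace. We conclude by applying Lemma~\ref{lem:bead} to $D'$.
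\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
We first count the colourings of $J(\ell)$. For an unweighted copy of $K_q$ minus an edge, the matrix $W$ in~\eqref{eq:W} has diagonal entries $\Delta!$ and other entries $(\Delta-1)!$. So $\Lambda=2\cdot\Delta!$ and $\Lambda\zeta=(\Delta-1)\cdot(\Delta-1)!$. By~\eqref{eq:matrix},
\[
|\Omega(J(\ell))|=\tr\big((Ww_1)^\ell\big)=\big((2\Delta^2)^\ell+\Delta(1-\Delta)^\ell\big)\big((\Delta-1)!\big)^\ell\;,
\]
which is the bound in the statement. Equivalently,
\[
\Phi(J(\ell))=1+\Delta\Big(\frac{1-\Delta}{2\Delta^2}\Big)^{\ell}\;.
\]
Now let $G$ be a connected unweighted $\ell$-lift of $K_q$ that is not isomorphic to $J(\ell)$. We must show that $\Phi(G)>\Phi(J(\ell))$. If $\ell\geq3$, then by Proposition~\ref{prop:gap},
\[
\Phi(J(\ell))\leq1+\frac{1}{16\Delta^3}<\frac{245}{243}\leq\Phi(G)\;.
\]

It remains to treat $\ell=2$. We claim that every connected unweighted $2$-lift $H$ of $K_j$, with $3\leq j\leq q$, satisfies $\Phi(H)\geq1$. If $H$ has a bead $D$, then $H_D=K_j$, so $H$ consists of two beads joined by two edges. In this case~\eqref{eq:W} and~\eqref{eq:Lambda} give
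\[
Z(H)=\tr\big((Ww_1)^2\big)=\Lambda^2(\Delta^2+\Delta\zeta^2)\geq\lambda_j^2\;.
\]
Otherwise, by Claim~\ref{cla:nobead}, $j\geq4$ and the deletion of some fibre leaves a connected $2$-lift of $K_{j-1}$. The claim then follows from Lemma~\ref{lem:fibre} by induction on $j$.

Since $G$ is not isomorphic to $J(2)$, it has no bead. Let $T=\{v,v'\}$ be the fibre given by Claim~\ref{cla:good}, where $v$ is good. Then $G-T$ is a connected $2$-lift of $K_\Delta$. Exchanging the two vertices of every fibre is an automorphism of $G$, so $v'$ is good in $G$, and hence in $G-v$. Applying Lemma~\ref{lem:good} twice, we obtain
\[
\Phi(G)\geq\Big(\frac{49}{48}\Big)^2\Phi(G-T)\geq\Big(\frac{49}{48}\Big)^2>\frac{28}{27}\geq1+\frac{(\Delta-1)^2}{4\Delta^3}=\Phi(J(2))\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Omega^*(G)=\emptyset$, then $G$ is not isomorphic to $J(\ell)$ and the inequality is strict. Otherwise, divide the bound of Theorem~\ref{thm:frozen} by that of Theorem~\ref{thm:proper}. Both are attained by $J(\ell)$, and the second one is attained by no other graph.
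\end{proof}

\end{document}
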